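# The Dimension of Almost Euclidean Subspaces of $\ell_p^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the least $N$ for which $d$-dimensional Euclidean space embeds linearly in $\ell_p^N$ with distortion $1+\varepsilon$, where $p>2$ is fixed and $d$ is large. A random embedding needs about $d^{p/2}/\varepsilon$ coordinates. The classical lower bound for arbitrary embeddings is of order $d^{p/2}$ and does not grow as $\varepsilon\to0$. We prove that, when $p$ is not an even integer, every embedding needs at least $c_p\,d^{p/2}/(\varepsilon\log^{p-2}(1/\varepsilon))$ coordinates. For these $p$, this determines the dependence on $\varepsilon$ in the existential form of Dvoretzky's theorem for $\ell_p^N$, up to a power of $\log(1/\varepsilon)$. The restriction on $p$ is necessary: for every even $p$ we construct embeddings with $C_p\,d^{p/2}\varepsilon^{-p/(p+1)}$ coordinates.

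## 1. Introduction

Dvoretzky's theorem says that every normed space of large dimension has an almost Euclidean subspace of large dimension. How this dimension depends on the accuracy $\varepsilon$ is a long-standing question of asymptotic geometric analysis; see [18] for a survey and [8] for recent progress on general norms. The question has a *random* form, about typical subspaces, and an *existential* form, about the best subspace. The two can have very different answers. For $\ell_\infty^N$ the dimensions are of order $\varepsilon\log N/\log(1/\varepsilon)$ and $\log N/\log(1/\varepsilon)$, respectively (see [17, 18]).

Our subject is the existential form for $\ell_p^N$ with $2<p<\infty$. Let $N_p(d,\varepsilon)$ be the least $N$ for which there is a linear map $T:\mathbb R^d\to\mathbb R^N$ with
$$
|x|\le \|Tx\|_p\le(1+\varepsilon)|x|,\qquad x\in\mathbb R^d. \tag{1.1}
$$

The dependence on $d$ has been known since 1977. Bennett, Dor, Goodman, Johnson and Newman [3] proved that $N_p(d,\varepsilon)\ge c_p\,d^{p/2}$, and this order is attained for each fixed $\varepsilon$ (see also [6]). On the dependence on $\varepsilon$, the following is known.

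1. Paouris, Valettas and Zinn [17], and Paouris and Valettas [16], proved that
$$
N_p(d,\varepsilon)\le C_p\max\Big\{\frac{d^{p/2}}{\varepsilon},\ \frac d{\varepsilon^2}\Big\}. \tag{1.2}
$$
They also show that their estimates are sharp for random subspaces. Whether a specially chosen subspace can do better is not decided there.
2. For even $p$ there are isometric embeddings with $N=O_p(d^p)$ [15]. For $p=4$, König [9] found isometric embeddings with $N=O(d^2)$, so in that case the best subspace is much better than a random one.

Lower bounds that grow as $\varepsilon\to0$ are available in two related settings. When $d$ is fixed, they go back to Bourgain, Lindenstrauss and Milman [4] (see also [12]), with constants that depend on $d$. For the worst $d$-dimensional subspace of $L_p$, they were obtained by Li, Wang and Woodruff [14] and recently strengthened by Li [13]. The subspaces used there are not Euclidean, and by (1.2) the resulting factor $\varepsilon^{-2}$ is too large for $\ell_2^d$ when $d$ is large. To our knowledge, it was not known for any $p>2$ whether $\liminf_{d\to\infty} N_p(d,\varepsilon)/d^{p/2}$ is unbounded as $\varepsilon\to0$.

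Our main result, Thm. 3.1, shows that the term $d^{p/2}/\varepsilon$ in (1.2) is necessary, up to a factor $\log^{p-2}(1/\varepsilon)$, whenever $p$ is not an even integer. Thm. 3.2 shows that this term can be improved by a power of $\varepsilon$ whenever $p$ is even. Thus random subspaces give the optimal power of $\varepsilon$ exactly when $p$ is not an even integer. We do not remove the logarithm, and we do not determine the optimal power for even $p$.

As in [4, 14], the lower bound relies on $|t|^p$ not being a polynomial. The difficulty is that the contribution of one row of $T$ might be cancelled by the other rows, about which nothing is known. We therefore compare the means of $\|Tx\|_p^p$ under two distributions of $x$, chosen so that every row contributes to the difference with the same sign.

Sec. 2 recalls a formula for absolute moments and the proof of the bound of [3]. The theorems are stated in Sec. 3 and proved in Sec. 4. Open problems are collected in Sec. 5, and the auxiliary lemmas are proved in the appendices.

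*Notations.* We write $|x|$ for the Euclidean norm and $\log$ for the natural logarithm. The letters $c,C,C_1,\dots$ denote positive constants that depend only on $p$, and unnumbered constants may change from line to line. We put $k=\lfloor p/2\rfloor$. The vector $g$ is standard Gaussian in $\mathbb R^d$, and $\theta$ is uniform on the sphere of radius $\sqrt d$.

## 2. Review of the Moment Formula and the $d^{p/2}$ Bound

### 2.1. Absolute Moments and Characteristic Functions

The following formula is due to von Bahr [2]. Formulas of this kind are a standard way to compare moments of sums of independent variables, as in Haagerup [7].

**Lemma 2.1** (moment formula). *Suppose that $p$ is not an even integer. There is a constant $b_p>0$ with the following property. Let $U,V$ be symmetric random variables with finite $p$-th moments, whose characteristic functions $\varphi_U,\varphi_V$ agree near $0$. Then*
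$$
(-1)^{k+1}\big(\mathbb E|U|^p-\mathbb E|V|^p\big)=b_p\int_0^\infty\big(\varphi_U(\tau)-\varphi_V(\tau)\big)\frac{d\tau}{\tau^{p+1}}.
$$

We also need two standard facts about the sphere.

**Lemma 2.2** (spherical marginals). *Let $u$ be a unit vector and $\mu_{p,d}=\mathbb E|\langle\theta,u\rangle|^p$. Then $1\le\mu_{p,d}\le C$, and $\Pr[|\langle\theta,u\rangle|>s]\le2e^{-s^2/2}$ for all $s>0$.*

Both lemmas are proved in Appendix A. By rotation invariance,
$$
\mathbb E|\langle\theta,x\rangle|^p=\mu_{p,d}\,|x|^p,\qquad x\in\mathbb R^d. \tag{2.1}
$$

### 2.2. Proving the $d^{p/2}$ Bound using Row Lengths

Let $T$ satisfy (1.1) with $\varepsilon\le1/2$, and let $a_1,\dots,a_N\in\mathbb R^d$ be its rows. Put
$$
F(x)=\|Tx\|_p^p=\sum_{j=1}^N|\langle a_j,x\rangle|^p.
$$
Then
$$
0\le F(x)-|x|^p\le2^p\varepsilon|x|^p,\qquad F(x)\le 2^p|x|^p. \tag{2.2}
$$

**Theorem 2.3** ([3]). *We have $N\ge c\,d^{p/2}$.*

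We recall the argument because our proof keeps its first step and sharpens its second.

*Proof.* **Step 1. The total length of the rows.** By (2.1), $\mu_{p,d}\sum_j|a_j|^p=\mathbb EF(\theta)\ge d^{p/2}$. Hence
$$
\sum_{j=1}^N|a_j|^p\ge c_1d^{p/2}. \tag{2.3}
$$

**Step 2. The length of one row.** If $a_j\ne0$, then $|a_j|^p\le F(a_j/|a_j|)\le2^p$. Together with (2.3), this proves the theorem. ∎

## 3. Almost Euclidean Subspaces of $\ell_p^N$

### 3.1. Statement of the Main Theorems

**Theorem 3.1** (the lower bound for non-even $p$). *Let $p>2$ be a real number that is not an even integer. For all $0<\varepsilon\le1/2$ and $d\ge C\log^4(1/\varepsilon)$,*
$$
N_p(d,\varepsilon)\ \ge\ \frac{c\,d^{p/2}}{\varepsilon\,\log^{p-2}(1/\varepsilon)}.
$$

**Theorem 3.2** (the upper bound for even $p$). *Let $p\ge4$ be an even integer. For all $0<\varepsilon\le1/2$ and $d\ge C/\varepsilon$,*
$$
N_p(d,\varepsilon)\ \le\ C\,d^{p/2}\,\varepsilon^{-p/(p+1)}.
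$$

**Remark 3.3.** The first term in (1.2) is the larger one exactly when $\varepsilon\ge d^{1-p/2}$. For $d\ge C$, the hypothesis of Thm. 3.1 holds throughout this range. So for non-even $p$ and $d^{1-p/2}\le\varepsilon\le1/2$,
$$
\frac{c\,d^{p/2}}{\varepsilon\log^{p-2}(1/\varepsilon)}\ \le\ N_p(d,\varepsilon)\ \le\ \frac{C\,d^{p/2}}{\varepsilon}.
$$
The ratio of the two sides does not depend on $d$.

**Remark 3.4.** By [16], every $N$-dimensional subspace of $L_p$ has a $(1+\varepsilon)$-Euclidean subspace of dimension at least $c\min\{\varepsilon^2N,(\varepsilon N)^{2/p}\}$. For non-even $p$, Thm. 3.1 shows that every $(1+\varepsilon)$-Euclidean subspace of $\ell_p^N$ has dimension at most
$$
C\max\big\{(\varepsilon N)^{2/p}\log^{2-4/p}(1/\varepsilon),\ \log^4(1/\varepsilon)\big\}.
$$
Hence the power $\varepsilon^{2/p}$ in [16] cannot be improved by any choice of subspace.

**Remark 3.5.** For $p=4$, Thm. 3.2 is weaker than König's theorem [9]. Its purpose is to treat all even $p$.

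### 3.2. Examples

**Example: $p=3$.** For fixed $\varepsilon$ and large $d$, the order of $N_3(d,\varepsilon)$ lies between $d^{3/2}/(\varepsilon\log(1/\varepsilon))$ and $d^{3/2}/\varepsilon$. At $\varepsilon=d^{-1/2}$ it lies between $d^2/\log d$ and $d^2$.

**Example: $p=7,8,9$.** Let $\varepsilon=1/\sqrt d$. Then $N_p(d,\varepsilon)/d^{p/2}=d^{1/2+o(1)}$ for $p=7$ and $p=9$. For $p=8$ the same ratio is $O(d^{4/9})$.

## 4. Proof of the Main Theorems

In Secs. 4.1–4.3, $p$ is not an even integer, and the notation is that of Sec. 2.2. Sec. 4.1 introduces the two test distributions, Sec. 4.2 uses them to bound the lengths of nearly orthogonal rows, and Sec. 4.3 proves Thm. 3.1. Even exponents are treated in Sec. 4.4.

### 4.1. Two Test Distributions

We start from a smooth version of the classical examples of distinct characteristic functions that agree on an interval [5, Sec. XV.2a].

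Fix a nonzero, nonnegative, even, smooth function $h$ supported in $[-1/2,1/2]$, and put $\varphi_-=(h*h)/(h*h)(0)$. This function is nonnegative, even and smooth, and it vanishes outside $(-1,1)$. It is the characteristic function of a symmetric Schwartz density $f$, proportional to $\hat h^2$.

The function $f(y)(1+\cos2y)$ is also a probability density, because $\varphi_-(2)=0$. Its characteristic function is
$$
\varphi_+(\tau)=\varphi_-(\tau)+\tfrac12\varphi_-(\tau-2)+\tfrac12\varphi_-(\tau+2).
$$
Let $\xi^\pm$ have characteristic functions $\varphi_\pm$. Both variables are symmetric and have finite moments of all orders. With $\sigma^2=\mathbb E(\xi^-)^2$,
$$
0\le\varphi_-\le\varphi_+\le1,\qquad \varphi_+=\varphi_-\ \text{ on }[-1,1],\qquad \varphi_-(\tau)\ge1-\sigma^2\tau^2/2. \tag{4.1}
$$

Given unit vectors $u_1,\dots,u_m\in\mathbb R^d$, define
$$
X^\pm=\frac g{\sqrt d}+\frac1{\sqrt m}\sum_{i=1}^m\xi_i^\pm u_i,
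$$
where the $\xi_i^\pm$ are independent copies of $\xi^\pm$, independent of $g$. For $a\in\mathbb R^d$, put
$$
\Delta(a)=(-1)^{k+1}\big(\mathbb E|\langle a,X^+\rangle|^p-\mathbb E|\langle a,X^-\rangle|^p\big).
$$
By (4.1), the characteristic functions of $\langle a,X^+\rangle$ and $\langle a,X^-\rangle$ agree near $0$. Lemma 2.1 therefore gives
$$
\Delta(a)=b_p\int_0^\infty e^{-\tau^2|a|^2/(2d)}\left[\prod_{i=1}^m\varphi_+\Big(\frac{\tau\langle a,u_i\rangle}{\sqrt m}\Big)-\prod_{i=1}^m\varphi_-\Big(\frac{\tau\langle a,u_i\rangle}{\sqrt m}\Big)\right]\frac{d\tau}{\tau^{p+1}}. \tag{4.2}
$$
The bracket lies in $[0,1]$. In particular,
$$
\Delta(a)\ge0\qquad\text{for every }a\in\mathbb R^d. \tag{4.3}
$$

The next lemma shows that the Euclidean norm barely distinguishes the two distributions.

**Lemma 4.1** (Euclidean moments of the test vectors). *For any unit vectors $u_1,\dots,u_m$,*
$$
\mathbb E|X^\pm|^p\le C,\qquad \big|\mathbb E|X^+|^p-\mathbb E|X^-|^p\big|\le Ce^{-\sqrt{m/2}}.
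$$

*Proof.* By convexity, $\mathbb E(|g|^2/d)^{p/2}\le\mathbb E|g_1|^p$. Since the $\xi_i^\pm$ are symmetric, the Khintchine–Kahane inequality and convexity give
$$
\mathbb E\Big|\frac1{\sqrt m}\sum_i\xi_i^\pm u_i\Big|^p\le C\,\mathbb E\Big(\frac1m\sum_i(\xi_i^\pm)^2\Big)^{p/2}\le C\,\mathbb E|\xi^\pm|^p.
$$
This proves the first claim.

By (2.1), Fubini's theorem and (4.3),
$$
\big|\mathbb E|X^+|^p-\mathbb E|X^-|^p\big|=\mu_{p,d}^{-1}\,\mathbb E\Delta(\theta)\le\mathbb E\Delta(\theta).
$$
Take $a=\theta$ in (4.2). The Gaussian factor equals $e^{-\tau^2/2}$, and the bracket vanishes unless $|\langle\theta,u_i\rangle|>\sqrt m/\tau$ for some $i$. By Lemma 2.2 and a union bound,
$$
\mathbb E\Delta(\theta)\le2b_p\,m\int_0^\infty\exp\Big(-\frac{\tau^2}2-\frac m{2\tau^2}\Big)\frac{d\tau}{\tau^{p+1}}.
$$
Since $\tau^2/2+m/(4\tau^2)\ge\sqrt{m/2}$, the right side is at most
$$
2b_p\,m\,e^{-\sqrt{m/2}}\int_0^\infty e^{-m/(4\tau^2)}\frac{d\tau}{\tau^{p+1}}=C\,m^{1-p/2}e^{-\sqrt{m/2}}.
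$$
Finally $m^{1-p/2}\le1$, because $p>2$. ∎

### 4.2. Row Length Bound

From now on let
$$
m=\lceil2\log^2(1/\varepsilon)\rceil,\qquad \kappa=\frac1{\sqrt m}\min\Big\{\frac12,\frac1{3\sigma}\Big\}. \tag{4.4}
$$
Then $e^{-\sqrt{m/2}}\le\varepsilon$ and $m\le5\log^2(1/\varepsilon)$. Call a family of nonzero rows *separated* if $|\langle a_i,a_j\rangle|\le\kappa|a_i||a_j|$ for any two of its members with $i\ne j$.

**Lemma 4.2** (separated rows are short on average). *Suppose that $d\ge m$, and that the rows $a_1,\dots,a_m$ of $T$ are separated. Then*
$$
\frac1m\sum_{i=1}^m|a_i|^p\le C_1\,\varepsilon\,m^{p/2-1}.
$$

*Proof.* Apply the construction of Sec. 4.1 with $u_i=a_i/|a_i|$. By (2.2) and Lemma 4.1,
$$
\sum_{j=1}^N\Delta(a_j)=(-1)^{k+1}\big(\mathbb EF(X^+)-\mathbb EF(X^-)\big)\le Ce^{-\sqrt{m/2}}+C\varepsilon\le C\varepsilon.
$$
By (4.3) we may drop the terms with $j>m$. Thus
$$
\sum_{i=1}^m\Delta(a_i)\le C\varepsilon. \tag{4.5}
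$$

Now fix $i\le m$ and put $t_l=\langle u_i,u_l\rangle$, so that $t_i=1$. The substitution $\tau=s\sqrt m/|a_i|$ in (4.2) gives
$$
\Delta(a_i)=b_p\,\frac{|a_i|^p}{m^{p/2}}\int_0^\infty e^{-s^2m/(2d)}\Big[\prod_l\varphi_+(st_l)-\prod_l\varphi_-(st_l)\Big]\frac{ds}{s^{p+1}}.
$$
Since $\varphi_+\ge\varphi_-\ge0$, the bracket is at least
$$
\big(\varphi_+(s)-\varphi_-(s)\big)\prod_{l\ne i}\varphi_-(st_l)\ \ge\ \tfrac12\varphi_-(s-2)\prod_{l\ne i}\varphi_-(st_l).
$$
Let $1\le s\le3$. The factors in the last product lie in $[0,1]$, so by (4.1) and separation,
$$
\prod_{l\ne i}\varphi_-(st_l)\ge1-\sum_{l\ne i}\big(1-\varphi_-(st_l)\big)\ge1-\frac{9\sigma^2}2\,m\kappa^2\ge\frac12.
$$
Also $e^{-s^2m/(2d)}\ge e^{-9/2}$, because $m\le d$. Restricting the integral to $[1,3]$, we obtain
$$
\Delta(a_i)\ge\frac{b_pe^{-9/2}}4\,\frac{|a_i|^p}{m^{p/2}}\int_1^3\varphi_-(s-2)\frac{ds}{s^{p+1}}=c\,\frac{|a_i|^p}{m^{p/2}}.
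$$
Inserting this in (4.5) proves the lemma. ∎

### 4.3. Proof of Thm. 3.1

*Proof.* By (4.4), we can take the constant in the hypothesis so large that $d\ge C_0m^2$, where $C_0\ge1$ is chosen in Step 2. Put
$$
w=C_1\varepsilon\,m^{p/2-1},\qquad J=\{j:|a_j|^p>w\}.
$$

**Step 1. The long rows have small total length.** Let $I\subseteq J$ index a maximal separated family. By Lemma 4.2, no $m$ rows indexed by $J$ are separated, so $|I|<m$.

Write $u_i=a_i/|a_i|$ for $i\in I$. For every $j\in J$ there is an $i\in I$ with $|\langle a_j,u_i\rangle|>\kappa|a_j|$. This follows from maximality when $j\notin I$, and from $\kappa<1$ when $j\in I$. Therefore, by (2.2),
$$
\sum_{j\in J}|a_j|^p\le\kappa^{-p}\sum_{i\in I}\sum_{j\in J}|\langle a_j,u_i\rangle|^p\le\kappa^{-p}\sum_{i\in I}F(u_i)\le C_2\,m^{1+p/2}.
$$

**Step 2. Counting the short rows.** We have $m^{1+p/2}\le m^p\le(d/C_0)^{p/2}$. For $C_0$ large, the bound of Step 1 is thus at most $c_1d^{p/2}/2$. By (2.3),
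$$
Nw\ \ge\ \sum_{j\notin J}|a_j|^p\ \ge\ \frac{c_1}2\,d^{p/2}.
$$
Since $w\le C\varepsilon\log^{p-2}(1/\varepsilon)$, the theorem follows. ∎

### 4.4. Even Exponents: Proof of Thm. 3.2

Let $p=2k$ with $k\ge2$. Each row of our embedding is a structured vector plus a small random vector.

The structured vectors come from BCH codes, which Kuperberg [11] used to construct cubature formulas. They reproduce the moments of a sum of random signs exactly, and these moments are close to Gaussian. The random vectors correct the remaining discrepancy, so only this small correction is subject to sampling error.

We use two known results.

**(a) Limited independence** ([1]; see also [11]). For every $D\ge1$ there are an integer $n$ with $D^k\le n\le(2D)^k$ and vectors $\omega^{(1)},\dots,\omega^{(n)}\in\{\pm1\}^D$ with the following property. If $j$ is uniform in $\{1,\dots,n\}$, then any $2k$ or fewer coordinates of $\omega^{(j)}$ are independent uniform signs.

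Explicitly, take $D<2^r\le2D$. Index the coordinates by distinct nonzero $z\in\mathbb F_{2^r}$ and the vectors by $\lambda\in\mathbb F_{2^r}^k$, and use the signs $(-1)^{\operatorname{Tr}(\lambda_1z+\lambda_2z^3+\dots+\lambda_kz^{2k-1})}$.

**(b) Sums with stretched exponential tails** ([10, Thm. 3.1]). Let $0<\alpha\le1$, and let $W_1,\dots,W_n$ be independent centered variables with $\mathbb E\exp(|W_j/M|^\alpha)\le2$. There is a constant $A_\alpha$, depending only on $\alpha$, such that for all $v\in\mathbb R^n$ and $t\ge1$,
$$
\Pr\Big[\Big|\sum_jv_jW_j\Big|>A_\alpha M\big(\sqrt t\,|v|+t^{1/\alpha}\|v\|_\infty\big)\Big]\le2e^{-t}.
$$

The correction is provided by the following lemma, proved in Appendix B.

**Lemma 4.3** (correcting the moments of a sum of signs). *There are constants $B,K\ge1$, depending only on $p$, such that the following holds for every integer $q\ge4K^2$. Let $R$ be $q^{-1/2}$ times a sum of $q$ independent uniform signs, and let*
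$$
\delta=(K/\sqrt q)^{1/2},\qquad\rho=(1-\delta^2)^{1/2}.
$$
*Then there is a symmetric variable $Y$ with $|Y|\le B$, independent of $R$, such that $\rho R+\delta Y$ has the same moments as a standard Gaussian up to order $2k$.*

*Proof of Thm. 3.2.* Let $q\ge4K^2$ be an integer with $q^k\le d$. It is chosen in Step 3. We may assume that $d$ exceeds a large constant.

**Step 1. The construction.** Apply (a) with $D=qd$, and index the coordinates by pairs $(i,r)$ with $i\le d$ and $r\le q$. Then
$$
q^kd^k\le n\le 2^kq^kd^k\le2^kd^{k+1}. \tag{4.6}
$$
Define $R_j\in\mathbb R^d$ by $(R_j)_i=q^{-1/2}\sum_{r=1}^q\omega^{(j)}_{i,r}$.

We may assume that
$$
|R_j|\le2\sqrt d\qquad\text{for all }j. \tag{4.7}
$$
To see this, multiply all the $\omega^{(j)}$ coordinatewise by one uniformly random sign vector. This preserves (a), and makes the coordinates of each $R_j$ independent copies of $R$. Since $\mathbb Ee^{sR}\le e^{s^2/2}$ for all $s$, we have $\mathbb Ee^{R^2/4}\le\sqrt2$. So (4.7) fails with probability at most $n\,2^{d/2}e^{-d}$, which is less than $1$ by (4.6). Fix signs for which (4.7) holds.

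Let $Y_1,\dots,Y_n\in\mathbb R^d$ be independent vectors whose coordinates are independent copies of $Y$. Define
$$
G(x)=\frac1{2n\,(2k-1)!!}\sum_{j=1}^n\Big(\langle\rho R_j+\delta Y_j,x\rangle^{2k}+\langle\rho R_j-\delta Y_j,x\rangle^{2k}\Big).
$$
Then $G(x)=\|Tx\|_p^p$ for a matrix $T$ with $2n$ rows.

The expectation of the $j$-th summand is a fixed polynomial of degree at most $2k$, evaluated at $\omega^{(j)}$. By (a), its average over $j$ equals its mean under fully independent signs. By Lemma 4.3 and the symmetry of $Y$, it follows that
$$
\mathbb EG(x)=\frac{\mathbb E\langle g,x\rangle^{2k}}{(2k-1)!!}=|x|^{2k}.
$$
The odd powers of $\delta$ cancel in $G$. Hence, for unit $x$,
$$
|G(x)-1|\le\frac{C\delta^2}n\sum_{l=1}^k|S_l(x)|, \tag{4.8}
$$
where
$$
S_l(x)=\sum_{j=1}^n\langle R_j,x\rangle^{2k-2l}\Big(\langle Y_j,x\rangle^{2l}-\mathbb E\langle Y_j,x\rangle^{2l}\Big).
$$

**Step 2. A uniform bound for $S_l$.** Fix a unit vector $x$ and $1\le l\le k$, and put $v_j=\langle R_j,x\rangle^{2k-2l}$. By (a) and Khintchine's inequality, $\sum_j\langle R_j,x\rangle^{2r}\le Cn$ for $0\le r\le k$. Together with (4.7), this gives
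$$
\|v\|_\infty\le Cd^{k-l},\qquad |v|^2\le Cn\,d^{\max\{0,\,k-2l\}}\le Cn\,d^{k-2}.
$$
By Hoeffding's inequality, $\langle Y_j,x\rangle$ is sub-Gaussian with a constant depending only on $B$. So (b) applies with $\alpha=1/l$ and $M\le C$. Let $C_3\ge1$ be a constant, and take $t=C_3d$. With probability at least $1-2e^{-C_3d}$,
$$
|S_l(x)|\le C\big(\sqrt{n\,d^{k-1}}+d^k\big)\le Cd^k, \tag{4.9}
$$
where the last inequality uses (4.6).

The unit sphere has a net of geodesic mesh $1/(4k)$ with at most $e^{Cd}$ points. For $C_3$ large, a union bound gives a realization of the $Y_j$ for which (4.9) holds for all $l$ at all points of the net.

On each great circle, $S_l$ is a trigonometric polynomial of degree at most $2k$. By Bernstein's inequality, the maximum of $|S_l|$ on the sphere is therefore at most twice its maximum on the net. By (4.8) and (4.6),
$$
\max_{|x|=1}|G(x)-1|\le\frac{C\delta^2d^k}n\le C_4\,q^{-k-1/2}.
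$$

**Step 3. The choice of $q$.** Let $q$ be the least integer with $q\ge4K^2$ and $C_4q^{-k-1/2}\le\varepsilon/4$. Then $q^k\le C\varepsilon^{-p/(p+1)}$, so the hypothesis $d\ge C/\varepsilon$ ensures that $q^k\le d$.

On the unit sphere we now have $1-\varepsilon/4\le G\le1+\varepsilon/4$. Since $(1+\varepsilon/4)/(1-\varepsilon/4)\le1+\varepsilon$, a multiple of $T$ satisfies (1.1). By (4.6), its number of rows is $2n\le Cd^{p/2}\varepsilon^{-p/(p+1)}$. ∎

## 5. Summary and Discussion

For $p>2$ not an even integer, Thm. 3.1 and (1.2) show that the best $(1+\varepsilon)$-Euclidean subspace of $\ell_p^N$ has dimension $\varepsilon^{2/p+o(1)}N^{2/p}$, when $N\to\infty$ first and then $\varepsilon\to0$. For even $p$, Thm. 3.2 gives subspaces of dimension at least $c\,\varepsilon^{2/(p+1)}N^{2/p}$ for large $N$. The hypothesis on $p$ enters the lower bound through Lemma 2.1, which has no counterpart when $|t|^p$ is a polynomial.

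We do not know whether the factor $\log^{p-2}(1/\varepsilon)$ in Thm. 3.1 can be removed. In our proof it comes from Lemma 4.1. The estimate $e^{-\sqrt{m/2}}$ there falls below $\varepsilon$ only when $m$ is of order $\log^2(1/\varepsilon)$.

For even $p$ it is natural to ask whether $\limsup_{d\to\infty}N_p(d,\varepsilon)/d^{p/2}$ stays bounded as $\varepsilon\to0$, as it does for $p=4$. This would follow from isometric embeddings with $O_p(d^{p/2})$ coordinates, which to our knowledge are not known to exist for general even $p$.

## Appendix A. Lemmas in Sec. 2

*Proof of Lemma 2.1.* Here $2k<p<2k+2$. For $i\ge0$, let
$$
r_i(y)=(-1)^{i+1}\Big(\cos y-\sum_{l=0}^i\frac{(-1)^ly^{2l}}{(2l)!}\Big).
$$
We have $r_0(y)=1-\cos y\ge0$. For $i\ge1$ we have $r_i''=r_{i-1}$ and $r_i(0)=r_i'(0)=0$. By induction, $r_k\ge0$.

Moreover, $r_k(y)=O(y^{2k+2})$ near $0$, and $r_k(y)=O(y^{2k})$ at infinity. So $b_p^{-1}:=\int_0^\infty r_k(y)y^{-p-1}dy$ is finite and positive. By scaling and Tonelli's theorem,
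$$
\mathbb E|U|^p=b_p\int_0^\infty\mathbb E\,r_k(\tau U)\,\frac{d\tau}{\tau^{p+1}},
$$
and the same formula holds for $V$.

Since $\varphi_U=\varphi_V$ near $0$, the moments of $U$ and $V$ agree up to order $2k$. Thus
$$
\mathbb E\,r_k(\tau U)-\mathbb E\,r_k(\tau V)=(-1)^{k+1}\big(\varphi_U(\tau)-\varphi_V(\tau)\big).
$$
Subtracting the two formulas proves the lemma. ∎

*Proof of Lemma 2.2.* The odd moments of $\langle\theta,u\rangle$ vanish, and
$$
\mathbb E\langle\theta,u\rangle^{2r}=\frac{d^r\,(2r-1)!!}{d(d+2)\cdots(d+2r-2)}\le(2r-1)!!.
$$
Hence $\mathbb Ee^{s\langle\theta,u\rangle}\le e^{s^2/2}$ for all $s$. This gives the tail bound, and with it $\mu_{p,d}\le C$. The second moment equals $1$ and $p>2$, so $\mu_{p,d}\ge1$ by Jensen's inequality. ∎

## Appendix B. Lemma in Sec. 4

*Proof of Lemma 4.3.* The Gauss–Hermite rule with $2k+1$ nodes is a symmetric probability measure with positive weights at $0,\pm y_1,\dots,\pm y_k$. Its moments up to order $2k$ are those of a standard Gaussian. Let $B=\max\{1,|y_1|,\dots,|y_k|\}$.

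Perturb the weights at $\pm y_1,\dots,\pm y_k$ symmetrically, and compensate at $0$. The matrix $(y_i^{2r})_{1\le i,r\le k}$ is invertible, so these perturbations realize every vector of moments of orders $2,4,\dots,2k$ that is close enough to the Gaussian one.

Moments are continuous functions of cumulants. Hence there is an $\eta>0$, depending only on $k$, with the following property. Whenever $|\gamma_2|,\dots,|\gamma_k|\le\eta$, there is a symmetric variable $Y$ with $|Y|\le B$ and variance $1$, whose cumulant of order $2r$ equals $\gamma_r$ for $2\le r\le k$.

Let $\beta_r$ be the cumulant of order $2r$ of a uniform sign. The cumulant of order $2r$ of $R$ is then $\beta_rq^{1-r}$. We choose
$$
\gamma_r=-(\rho/\delta)^{2r}\beta_r\,q^{1-r},\qquad2\le r\le k.
$$
Since $\delta^2=K/\sqrt q$ and $r\ge2$,
$$
|\gamma_r|\le|\beta_r|K^{-r}q^{1-r/2}\le|\beta_r|K^{-2},
$$
which is at most $\eta$ when $K$ is large.

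For the corresponding $Y$, the variable $\rho R+\delta Y$ is symmetric and has variance $\rho^2+\delta^2=1$. Its cumulants of orders $4,6,\dots,2k$ vanish. Its moments up to order $2k$ are therefore those of a standard Gaussian. ∎
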